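# Ergodicity of compositions of inner functions from the mean value property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira and Nicolau characterised ergodicity of forward compositions $G_n$ of inner functions fixing the origin in terms of derivatives at the origin. We give a short proof that needs no auxiliary lemmas. For $m<n$ the quotient $G_n/G_m$ is bounded and holomorphic, and their criterion follows by applying the mean value property to powers of these quotients. We also give short proofs of their explicit criteria for ergodicity and mixing, and remove the positivity hypothesis from the mixing criterion.

## 1. The theorem, earlier work, and what is new

Let $\mathbb D$ be the unit disc, $\mathbb T$ the unit circle and $\sigma$ normalised Lebesgue measure on $\mathbb T$. Write $\|\cdot\|$ for the norm of $L^2(\sigma)$. A bounded holomorphic function $F$ on $\mathbb D$ has radial limits almost everywhere, again denoted by $F$, and satisfies the **mean value property**

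$$\int_{\mathbb T}F\,d\sigma=F(0).$$

It is *inner* if $|F|=1$ almost everywhere on $\mathbb T$.

Let $g_1,g_2,\dots$ be inner functions fixing $0$. Put $G_0(z)=z$ and

$$G_n=g_n\circ\cdots\circ g_1,\qquad a_n=g_n'(0),$$

$$c_{m,n}=(g_n\circ\cdots\circ g_{m+1})'(0)=a_{m+1}\cdots a_n\quad(0\le m<n),\qquad c_{n,n}=1.$$

Exponents always denote powers, never iterates. It is classical that each $G_n$ is inner and preserves $\sigma$; a proof is recalled at the end of Section 2.

Following Berend and Bergelson [BB1], the sequence $(G_n)$ is *ergodic* if

$$A_N\varphi:=\frac1N\sum_{n=1}^N\varphi\circ G_n\longrightarrow\int_{\mathbb T}\varphi\,d\sigma\quad\text{in }L^2(\sigma)$$

for every $\varphi\in L^2(\sigma)$. It is *mixing* if all its subsequences are ergodic.

**Theorem A** (Ferreira and Nicolau [FN, Theorem 1.2]). *The sequence $(G_n)$ is ergodic if and only if*

$$\lim_{N\to\infty}\ \frac1{N^2}\operatorname{Re}\sum_{1\le m<n\le N}c_{m,n}^{\,\ell}=0\qquad\text{for every integer }\ell\ge1.\tag{1}$$

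### Earlier work

The only earlier proof I know is the one in [FN], which is already short. Its core is the computation of $\int G_n^\ell\,\overline{G_m^\ell}\,d\sigma$, in three steps [FN, Lemmas 3.1 and 3.2]:

1. Factor the boundary map of $G_n$ through that of $G_m$, and change variables using Löwner's lemma.
2. Identify the resulting Fourier coefficient with an $\ell$-th Taylor coefficient.
3. Compute the $\ell$-th derivative of an $\ell$-th power at the origin.

For iterates of one function and $\ell=1$, the computation appears in work of Nicolau and Soler i Gibert [NS]. The recent martingale approach to iterates by Chen, Fu, Lin and Qiu [CFLQ] uses the same change of variables. Evdoridou, Fagella, Rippon and Stallard [EFRS] prove quantitative results for compositions, but for a different notion of mixing.

### What is new

We divide by $G_m$ instead of changing variables by $G_m$. This replaces all three steps by an evaluation at the origin. No boundary maps are composed with each other, and no higher derivatives occur. The exponent $\ell$ needs no separate treatment, because evaluation at a point is multiplicative.

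Two routine steps are shared with [FN]: expanding a square, and using the density of trigonometric polynomials. Invariance of $\sigma$ is needed only in the latter.

The divisibility of $G_n$ by $G_m$ is just Schwarz's lemma and is not itself new; compare the use of iterated Blaschke products in [CP, Section 6]. I have not seen it applied to this problem.

Section 3 treats the other main result of [FN], their Theorem 1.3. Section 4 shows that the proof also applies to sequences that are not compositions.

## 2. Proof of Theorem A

Let $m<n$. By Schwarz's lemma, $g_n\circ\cdots\circ g_{m+1}(w)=w\,\psi(w)$, where $\psi$ is holomorphic, $|\psi|\le1$ and $\psi(0)=c_{m,n}$. Substituting $w=G_m(z)$ shows that

$$G_n/G_m=\psi\circ G_m\ \text{ is bounded and holomorphic, with value }c_{m,n}\text{ at }0.\tag{2}$$

Almost everywhere on $\mathbb T$ we have $\overline{G_m}=1/G_m$, and hence

$$\Bigl|\sum_{n=1}^N G_n^\ell\Bigr|^2=N+2\operatorname{Re}\sum_{1\le m<n\le N}(G_n/G_m)^\ell .$$

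Integrate, using the mean value property, and divide by $N^2$:

$$\|A_Nz^\ell\|^2=\frac1N+\frac2{N^2}\operatorname{Re}\sum_{1\le m<n\le N}c_{m,n}^{\,\ell}.\tag{3}$$

So (1) says exactly that $A_Nz^\ell\to0$ for every $\ell\ge1$. This is necessary for ergodicity. Conversely, by conjugation and linearity it gives $A_N\varphi\to\int\varphi\,d\sigma$ for every trigonometric polynomial $\varphi$. These are dense in $L^2(\sigma)$, and each $A_N$ is a contraction because the $G_n$ preserve $\sigma$. The convergence therefore holds for every $\varphi\in L^2(\sigma)$. ∎

Note that (2) holds at the zeros of $G_m$, where the quotient has removable singularities. Rotations and vanishing derivatives need no special treatment.

**The classical facts in the setting.** The statement of Theorem A presupposes that the $G_n$ are inner and preserve $\sigma$. These facts are quoted in [FN]. For completeness, we recall that they too follow from the mean value property.

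Let $G$ be inner with $G(0)=0$. Then $\int G^k\,d\sigma=0$ for $k\ge1$, and by conjugation for all integers $k\ne0$. So the image of $\sigma$ under $G$ has the same Fourier coefficients as $\sigma$, and equals $\sigma$.

It also follows that the powers $G^k$ are orthonormal. If $g=\sum b_kz^k$ is inner, then $\sum|b_k|^2=1$, so $g\circ G=\sum b_kG^k$ has norm $1$ in the Hardy space $H^2$. Since $|g\circ G|\le1$, it is inner. Now use induction on $n$.

## 3. The explicit criteria

Ferreira and Nicolau derive their explicit criteria from one sufficient and a different necessary condition for ergodicity [FN, Theorem 4.1]. The derivation becomes shorter once one notices that their sufficient condition is also necessary. The arguments in this section are elementary Hilbert space arguments; see [BB1, BB2] for general criteria of this kind.

**Theorem B.** *The sequence $(G_n)$ is ergodic if and only if, for every $\ell\ge1$,*

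$$s_N(\ell):=\frac1N\sum_{m=1}^Nc_{m,N}^{\,\ell}\longrightarrow0 .$$

*Proof.* By (2) and the mean value property,

$$s_N(\ell)=\int_{\mathbb T}G_N^\ell\,\overline{A_Nz^\ell}\,d\sigma .$$

Grouping the terms of (3) according to $n$ gives

$$N^2\|A_Nz^\ell\|^2=2\operatorname{Re}\sum_{n=1}^Nn\,s_n(\ell)-N.$$

Therefore

$$|s_N(\ell)|^2\le\|A_Nz^\ell\|^2\le\frac2N\sum_{n=1}^N|s_n(\ell)|.\tag{4}$$

So $s_N(\ell)\to0$ if and only if $A_Nz^\ell\to0$. By Section 2, the latter holds for all $\ell\geq1$ exactly when $(G_n)$ is ergodic. ∎

Write $a_k=|a_k|u_k$ with $|u_k|=1$, taking $u_k=1$ if $a_k=0$. Put $w_n=u_1\cdots u_n$, so that

$$c_{m,n}=|c_{m,n}|\,w_n\overline{w_m}.$$

If no $a_k$ vanishes, then $w_n=e^{i\arg G_n'(0)}$. The sequence $(g_n)$ is called *contracting* if $G_n\to0$ locally uniformly in $\mathbb D$.

**Theorem C.**

*(i) If $\prod_{k=\lfloor(1-\varepsilon)N\rfloor}^N|a_k|\to0$ for every $\varepsilon\in(0,1)$, then $(G_n)$ is ergodic. The converse holds if all $a_k\ge0$.*

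*(ii) The sequence $(G_n)$ is mixing if and only if $\delta_L:=\sup_{m\ge0}|c_{m,m+L}|\to0$ as $L\to\infty$.*

*(iii) If $(g_n)$ is not contracting, then $(G_n)$ is ergodic if and only if $(w_n)$ is equidistributed on $\mathbb T$.*

This contains [FN, Theorem 1.3 and Corollary 1.4]. There, necessity in (ii) is stated only when all $a_k>0$. In (iii), [FN] discard finitely many initial maps if some $a_k$ vanishes. This only shifts the index of $(w_n)$ and multiplies it by a unimodular constant, so equidistribution is unaffected.

*Proof of (i).* For large $N$, let $M=\lfloor(1-\varepsilon)N\rfloor$ and $P_N=|a_M\cdots a_N|$. Then $|c_{m,N}|\le P_N$ for $m<M$, and $P_N\le|c_{m,N}|\le1$ for $M\le m\le N$. Hence

$$\varepsilon P_N\le\frac1N\sum_{m=1}^N|c_{m,N}|\le P_N+\varepsilon+\frac2N .$$

The middle term is at least $|s_N(\ell)|$ for every $\ell$, and it equals $s_N(1)$ if all $a_k\ge0$. Both assertions now follow from Theorem B.

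*Proof of (ii).* The sequence $\delta_L$ is nonincreasing. Any subsequence $(G_{n_j})$ is again a sequence of forward compositions, and

$$\Bigl|\frac1N\sum_{j=1}^Nc_{n_j,n_N}^{\,\ell}\Bigr|\le\frac1N\sum_{j=1}^N\delta_{N-j}.$$

If $\delta_L\to0$, the subsequence is therefore ergodic by Theorem B.

Otherwise there is $\delta>0$ with $\delta_L>\delta$ for all $L$. Given an integer $K\ge1$, choose $m\geq0$ with $|c_{m,m+4K}|>\delta$. The $3K$ numbers $c_{m,n}$ with $m+K<n\le m+4K$ have modulus greater than $\delta$. Some $K$ of them lie in one sector of angle $2\pi/3$ with vertex $0$. Their indices form a set $E$ of $K$ integers, all greater than $K$. By (2) and the mean value property,

$$\Bigl\|\sum_{n\in E}G_n\Bigr\|\ge\Bigl|\int_{\mathbb T}\sum_{n\in E}\frac{G_n}{G_m}\,d\sigma\Bigr|=\Bigl|\sum_{n\in E}c_{m,n}\Bigr|\ge\frac{\delta K}2.\tag{5}$$

Choose such sets $E_j$ successively, with $K_1=1$ and $K_{j+1}=\max E_j$. Then $K_j\to\infty$. In the subsequence indexed by $\bigcup_jE_j$, at most $K_j$ terms precede $E_j$. Thus $\sum_{n\in E_j}G_n$ is the difference of two partial sums of this subsequence, each with at most $2K_j$ terms. If the subsequence were ergodic, this difference would have norm $o(K_j)$, contradicting (5).

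*Proof of (iii).* We first recall why $\sum(1-|a_k|)<\infty$; this fact is from [BEFRS, Section 2]. The Schwarz–Pick inequality for $g_k(w)/w$ gives, for $|w|\le r<1$,

$$|g_k(w)|\le|w|\,\frac{|a_k|+r}{1+|a_k|r}\le|w|\Bigl(1-\frac{1-r}2\,(1-|a_k|)\Bigr).$$

If the series diverged, iterating this bound would show that $(g_n)$ is contracting.

Hence $\tau_m:=\sum_{k>m}(1-|a_k|)\to0$. Since $0\le1-|c_{m,N}|^\ell\le\ell\,\tau_m$, we get

$$\Bigl|s_N(\ell)-w_N^\ell\cdot\frac1N\sum_{m=1}^N\overline{w_m}^{\,\ell}\Bigr|\le\frac\ell N\sum_{m=1}^N\tau_m\longrightarrow0 .$$

By Theorem B, ergodicity is equivalent to $\frac1N\sum_{m\le N}w_m^\ell\to0$ for every $\ell\ge1$. By Weyl's criterion [KN, Chapter 1, Theorem 2.1], this is equivalent to equidistribution of $(w_n)$. ∎

## 4. Two by-products of the proof

**Products in place of compositions.** The proofs of Theorems A and B use the composition structure only through (2). Let $h_1,h_2,\dots$ be arbitrary inner functions, and put $G_n=z\,h_1\cdots h_n$. Each $G_n$ is inner and fixes $0$, and (2) holds with

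$$c_{m,n}=h_{m+1}(0)\cdots h_n(0).$$

So Theorems A and B hold for this sequence, with the same definition of ergodicity and the same proofs.

This class is strictly larger. If each $h_k$ is an automorphism of $\mathbb D$, then $G_n$ is a Blaschke product of degree $n+1$. Degrees multiply under composition, so for $n\ge1$ there is no inner function $g$ with $G_{n+1}=g\circ G_n$. The change of variables in [FN] is then unavailable.

**One interior orbit decides ergodicity.** Let $z_0\in\mathbb D$ be such that $z_n:=G_n(z_0)\ne0$ for all $n$. Then $(G_n)$ is ergodic if and only if

$$\frac1N\sum_{m=1}^N\Bigl(\frac{z_N}{z_m}\Bigr)^\ell\longrightarrow0\qquad\text{for every }\ell\ge1.$$

To see this, integrate against harmonic measure $\omega$ at $z_0$ in place of $\sigma$. For bounded holomorphic $F$ we have $\int F\,d\omega=F(z_0)$. Hence (3) and (4) hold in $L^2(\omega)$ with $z_n/z_m$ in place of $c_{m,n}$. The norms of $L^2(\omega)$ and $L^2(\sigma)$ are equivalent, because the Poisson kernel at $z_0$ is bounded above and below by positive constants. The displayed condition is therefore equivalent to $A_Nz^\ell\to0$ in $L^2(\sigma)$ for all $\ell\ge1$, which is ergodicity.
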